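\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hq}{\mathbb H}
\newcommand{\SpOne}{\operatorname{Sp}(1)}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}

\title{Almost laws for $\SO(3)$ by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yehuda's theorem that $\SO(3)$ has
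$\eps$-almost laws of length $O\bigl((\log(1/\eps))^{1/\delta}\bigr)$, where
$\delta=0.879146\ldots$ is the binary logarithm of the tribonacci constant.
Each step of Yehuda's recursion can be read as a reflection of $\R^4$.  It
follows at once that the distances $\eps_n$ from the successive values to the
identity satisfy
\[
  \eps_{n+3}\le 2\,\eps_{n+2}\,\eps_{n+1}\,\eps_n .
\]
This inequality replaces both the computation of vanishing orders and the
separate proof that the resulting estimates are uniform in $n$.  The argument
does not assume the existence of almost laws.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_2=\langle a,b\rangle$ for the free group of rank two and $|w|$ for
the reduced length of a word.  An \emph{$\eps$-almost law} for a compact group
$G$ with a bi-invariant metric is a word $w\ne1$ in $F_2$ whose values on
$G\times G$ all lie within $\eps$ of the identity.  Thom \cite{Thom} showed
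that unitary groups have such words for every $\eps>0$, and one asks how short
they can be.  Refining work with Thom \cite{ET}, Elkasapy \cite{Elkasapy}
reached $\eps=\exp(-c|w|^{\log_2\varphi})$ in $\SU(k)$, where $\varphi$ is the
golden ratio.  For $\SO(3)$, Yehuda \cite{Yehuda} raised the exponent from
$\log_2\varphi=0.694\ldots$ to $0.879\ldots$.  Bouland, Shyaka and Zhang
\cite{BSZ} later met the same constant for words in one unitary and the Pauli
matrices, starting from a refocusing sequence of \cite{SCHL}.  We give a
simpler proof of Yehuda's theorem, with the same exponent.

\subsection{Main result}

Distances in $\SO(3)$ are measured in the operator norm.  Throughout,
$x_0=1.839\ldots$ is the real solution of $x^3=x^2+x+1$, and
$\delta=\log_2x_0$.

\begin{theorem}[{\cite[Theorem~1.1]{Yehuda}}]\label{thm:global}
For suitable constants $c,C>0$ there is a sequence of words $W_n\ne1$ in $F_2$
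with $|W_n|\le C2^n$ and
\[
  \|W_n(A,B)-I\|\le 2^{-x_0^{\,n-2}}\le\exp\bigl(-c\,|W_n|^\delta\bigr)
  \qquad\text{for all }A,B\in\SO(3).
\]
Hence, for $0<\eps\le1/2$, the length $L_{\SO(3)}(\eps)$ of a shortest
$\eps$-almost law for $\SO(3)$ satisfies
\[
  L_{\SO(3)}(\eps)\ll\bigl(\log(1/\eps)\bigr)^{1/\delta}.
\]
\end{theorem}

\subsection{Outline of the proof}

We keep the recursion of \cite{Yehuda} and change its seed.  On the free group
$\langle p,q\rangle$, consider the involutions
$\tau\colon p\leftrightarrow q$ and $\rho\colon p\leftrightarrow q^{-1}$, and
put
\begin{equation}\label{eq:words}
  u_0=p^2q,\qquad
  u_{n+1}=
  \begin{cases}
    u_n\,\tau(u_n),& n\text{ even},\\
    u_n\,\rho(u_n),& n\text{ odd}.
  \end{cases}
\end{equation}
Yehuda observed that, on a conjugate pair of unit quaternions, $\tau$ and
$\rho$ act as conjugation by $\ii$ and $\jj$.  We reprove this in
Section~\ref{sec:pairs}.

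From that point the proofs differ.  The one in \cite{Yehuda} expands the seed
in coordinates and determines weighted valuations of the three imaginary
components of $u_n$, separately for even and odd $n$.  It then runs a second
three-component recursion to control the implied constants, and uses
connectedness to fix the sign of the real part.  The computation of
cancellation orders in \cite[\S3.2]{BSZ} also follows three degrees through an
even and an odd case, and gives an estimate for each fixed $n$.

We follow a single number, the distance $\eps_n$ from the value of $u_n$ to
$1$, and prove in Section~\ref{sec:recursion} that
\begin{equation}\label{eq:key}
  \eps_{n+3}\le 2\,\eps_{n+2}\,\eps_{n+1}\,\eps_n .
\end{equation}
This holds for every conjugate pair, near the identity or not, and its
constant does not depend on $n$.  It plays the role that the two-term
commutator inequality $\eps_{n+2}\le2\eps_{n+1}\eps_n$ plays in
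\cite{Elkasapy}.  The new seed makes $u_n\ne1$ visible from the spelling of
the word (Section~\ref{sec:seed}), so exact vanishing orders are never needed.

Finally, as in \cite{ET,Elkasapy,Yehuda}, we substitute fixed almost laws for
$p$ and $q$.  Section~\ref{sec:global} constructs them directly, so the proof
of Theorem~\ref{thm:global} relies on none of the results cited.

\subsection{Geometric viewpoint}

Identify the quaternions $\Hq$ with Euclidean $\R^4$, with orthonormal basis
$1,\ii,\jj,\kk$, and let $\SpOne\simeq\SU(2)$ be the unit sphere.  The inner
product satisfies $\bar ez+\bar ze=2\langle z,e\rangle$.  For $z\in\SpOne$,
multiplying on the left by $z$ gives
\begin{equation}\label{eq:reflection}
  -z\bar ez=e-2\langle z,e\rangle z .
\end{equation}
This is the classical formula for the mirror image of $e$ in the hyperplane
$z^\perp$; see \cite{Coxeter}.

In a moving frame, \eqref{eq:words} becomes the following process.  Go through
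the four coordinate axes cyclically, and obtain $z_{n+1}$ by reflecting a unit
vector on the next axis in $z_n^\perp$.  The displacement of that vector is
the new error, and it is twice the size of the coordinate of $z_n$ on that
axis.  The other three coordinates of $z_n$ are multiplied by the new error,
up to sign.  So each coordinate collects three error factors before its turn
comes again, which accounts for the three factors in \eqref{eq:key}.

\section{Conjugate pairs and their symmetries}\label{sec:pairs}

The following lemma is due to Yehuda \cite[\S\S2--3]{Yehuda}.

\begin{lemma}\label{lem:pairs}
Let $P,Q\in\SpOne$ be conjugate.  After a simultaneous conjugation of $P$ and
$Q$, every word $u\in\langle p,q\rangle$ satisfies
\[
  \tau(u)(P,Q)=\ii\,u(P,Q)\,\ii^{-1},
  \qquad
  \rho(u)(P,Q)=\jj\,u(P,Q)\,\jj^{-1}.
\]
\end{lemma}

\begin{proof}
The real parts of $P$ and $Q$ agree.  Their imaginary parts have equal length,
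so $\im(P+Q)\perp\im(P-Q)$.  Every rotation of $\im\Hq$ is a conjugation, so
we may assume that $P=r+s\ii+t\jj$ and $Q=r+s\ii-t\jj$ with $r,s,t\in\R$.
Conjugation by $\ii$ now swaps $P$ with $Q$, and conjugation by $\jj$ swaps
$P$ with $Q^{-1}$.
\end{proof}

\section{The seed word}\label{sec:seed}

The seed $p^2q$ is suited to Nielsen's argument that middle letters survive
cancellation.

\begin{lemma}\label{lem:seed}
We have $2^n\le|u_n|\le3\cdot2^n$.  In particular, $u_n\ne1$.
\end{lemma}

\begin{proof}
Call $xxy$ a \emph{block} if one of the letters $x,y$ is $p^{\pm1}$ and the
other is $q^{\pm1}$.  The seed is a block, and $\tau,\rho$ take blocks to
blocks, so $u_n$ is a product of $2^n$ blocks.  Adjacent blocks $xxy$ and
$x'x'y'$ admit a cancellation only if $x'=y^{-1}$.  In that case, deleting
$yx'$ brings together the middle letters $x$ and $y^{-1}$, which do not
cancel.  These deletions therefore leave a reduced word containing the middle
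letter of every block.
\end{proof}

\section{The recursion}\label{sec:recursion}

\begin{theorem}\label{thm:local}
Let $P,Q\in\SpOne$ be conjugate, with $|P-1|\le\eta\le1/24$.  Then
\[
  2\,|u_n(P,Q)-1|\le(24\eta)^{x_0^{\,n-2}}
  \qquad\text{for all }n\ge0.
\]
\end{theorem}

The main step concerns an arbitrary unit quaternion.

\begin{proposition}\label{prop:key}
Let $f_n=\ii$ for even $n$ and $f_n=\jj$ for odd $n$.  Given $g_0\in\SpOne$,
set $g_{n+1}=g_nf_ng_nf_n^{-1}$ and $\eps_n=|g_n-1|$.  Then
$\eps_{n+3}\le2\eps_{n+2}\eps_{n+1}\eps_n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Put $e_0=1$ and $e_{n+1}=f_ne_n$.  Up to signs, this sequence repeats
$1,\ii,\kk,\jj$, so any four consecutive terms are orthonormal.  Let
$z_n=g_ne_n$, so that $\eps_n=|z_n-e_n|$.  Since
$e_n\bar e_{n+1}=\bar f_n=-f_n$, formula \eqref{eq:reflection} gives
\[
  z_{n+1}=g_nf_nz_n=-z_n\bar e_{n+1}z_n
  =e_{n+1}-2\langle z_n,e_{n+1}\rangle z_n .
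\]
As $|z_n|=1$, this shows that
\begin{equation}\label{eq:step}
  \eps_{n+1}=2|\langle z_n,e_{n+1}\rangle|,
  \qquad
  z_{n+1}=e_{n+1}\pm\eps_{n+1}z_n .
\end{equation}
The vector $e=e_{n+3}$ is orthogonal to $e_{n+2}$, $e_{n+1}$ and $e_n$.  Hence
\[
  \eps_{n+3}
  =2|\langle z_{n+2},e\rangle|
  =2\eps_{n+2}|\langle z_{n+1},e\rangle|
  =2\eps_{n+2}\eps_{n+1}|\langle z_n,e\rangle|,
\]
and $|\langle z_n,e\rangle|=|\langle z_n-e_n,e\rangle|\le\eps_n$.
\end{proof}

Written in coordinates, the single step \eqref{eq:step} gives the product
formulas of \cite[Lemma~3.2]{Yehuda} and \cite[\S3.2]{BSZ}.  The latter paper
also records the first equality in \eqref{eq:step}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Conjugation preserves the distance to $1$, so we may assume that $P,Q$ are as
in Lemma~\ref{lem:pairs}.  Then Proposition~\ref{prop:key} applies to
$g_n=u_n(P,Q)$.  Put $\lambda=24\eta\le1$.  For $n\le2$, the element $g_n$ is
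a product of at most $12$ unit quaternions, each within $\eta$ of $1$, so
$2\eps_n\le\lambda\le\lambda^{x_0^{n-2}}$.  By induction,
\[
  2\eps_{n+3}\le(2\eps_{n+2})(2\eps_{n+1})(2\eps_n)
  \le\lambda^{x_0^{n}+x_0^{n-1}+x_0^{n-2}}
  =\lambda^{x_0^{n+1}}. \qedhere
\]
\end{proof}

\section{From conjugate pairs to global almost laws}\label{sec:global}

The elements $a_m=b^mab^{-m}$, $m\in\Z$, are a free basis of the subgroup they
generate.  Thus two non-trivial words in disjoint sets of the $a_m$ freely
generate a free group of rank two.  In particular, they do not commute.

We need one almost law of fixed accuracy.  This is a special case of Thom's
theorem, and we include a proof for completeness.  It combines the two
ingredients of \cite{Thom}, the pigeonhole principle and commutator
contraction, with the balanced commutators used to construct laws for finite
groups (see, for example, \cite{KT}).

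\begin{lemma}\label{lem:start}
Let $N=2^{10}$.  There is a word $v\ne1$ in
$\langle a_1,\dots,a_{2N}\rangle\le F_2$ such that
$|v(\alpha,\beta)-1|\le1/48$ for all $\alpha,\beta\in\SpOne$.
\end{lemma}

\begin{proof}
Write $[g,h]=ghg^{-1}h^{-1}$, and begin with the list of words
$[a_{2k-1}^k,a_{2k}^k]$, $1\le k\le N$.  Split the list into pairs and replace
each pair by its commutator.  After ten such rounds, one word $v$ remains.  At
every stage the entries are non-trivial words in disjoint sets of the $a_m$,
so $v\ne1$.

For $g,h\in\SpOne$ we have
\[
  |[g,h]-1|=|gh-hg|\le2\,|\im g|\,|\im h|,
  \qquad
  |\im g|\le\min\{1,|g-1|\}.
\]
Evaluate all words at $(\alpha,\beta)$, and let $\cos\theta$ be the real part
of $\alpha$.  Two of $0,\theta,\dots,N\theta$ are within $\pi/N$ of each other
modulo $\pi$, so $|\im\alpha^k|=|\sin k\theta|\le\pi/N$ for some
$1\le k\le N$.  The $k$th entry of the first list is a commutator of two
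conjugates of $\alpha^k$, and so lies within $2\pi^2/N^2$ of $1$.  Each round
at most doubles the least distance from an entry to $1$.  Therefore
$|v(\alpha,\beta)-1|\le2\pi^2/N<1/48$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
With $v$ and $N$ as in Lemma~\ref{lem:start}, let
\[
  v'=b^{2N}vb^{-2N},\qquad W_n=u_n(v,v').
\]
Since $v'$ is a word in $a_{2N+1},\dots,a_{4N}$, the pair $v,v'$ is free.  By
Lemma~\ref{lem:seed}, $W_n\ne1$ and $|W_n|\le C2^n$ with
$C=3\max\{|v|,|v'|\}$.

Let $R\colon\SpOne\to\SO(3)$ be the double cover, given by $R_gx=gxg^{-1}$ on
$\im\Hq$.  From $|R_gx-x|=|(g-1)x-x(g-1)|$ we get $\|R_g-I\|\le2|g-1|$.  Given
$A,B\in\SO(3)$, choose lifts $\alpha,\beta\in\SpOne$.  The quaternions
$P=v(\alpha,\beta)$ and $Q=v'(\alpha,\beta)$ are conjugate, so
Theorem~\ref{thm:local} with $\eta=1/48$ yields
\[
  \|W_n(A,B)-I\|\le2\,|u_n(P,Q)-1|\le2^{-x_0^{\,n-2}}.
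\]
Since $x_0^n=2^{n\delta}\ge(|W_n|/C)^\delta$, this is at most
$\exp(-c|W_n|^\delta)$ with $c=x_0^{-2}C^{-\delta}\log2$.

Now let $0<\eps\le1/2$, and take the least $n$ with
$x_0^{n-2}\ge\log_2(1/\eps)$.  Then $W_n$ is an $\eps$-almost law.  Moreover
$n\ge2$ and $x_0^{n-3}<\log_2(1/\eps)$, whence
\[
  L_{\SO(3)}(\eps)\le C2^n=8C\bigl(x_0^{n-3}\bigr)^{1/\delta}
  \le8C\bigl(\log_2(1/\eps)\bigr)^{1/\delta}. \qedhere
\]
\end{proof}

\section{Relation to single-qubit compilation}

Kuperberg's form of the Solovay--Kitaev algorithm \cite[\S4.2]{Kuperberg} uses
a short non-trivial word that vanishes to high order on conjugate pairs.
Theorem~\ref{thm:local} supplies such words as well.

\begin{corollary}
If $X,Y\in\im\Hq\simeq\mathfrak{su}(2)$ are conjugate, then for each $n$,
\[
  u_n(e^{tX},e^{tY})=1+O\bigl(|t|^{x_0^{\,n-2}}\bigr)
  \qquad\text{as }t\to0 .
\]
\end{corollary}

\begin{proof}
The quaternions $e^{tX}$ and $e^{tY}$ are conjugate and lie within $|tX|$ of
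$1$.  For small $t$, apply Theorem~\ref{thm:local} with $\eta=|tX|$.
\end{proof}

In Kuperberg's terminology, $u_n$ is a non-trivial word of length at most
$3\cdot2^n$ and conjugate cancellation degree at least $x_0^{n-2}$.  Bounds of
this form are all that \cite[Corollary~7.1]{Yehuda} requires of its words in
order to obtain every compilation exponent above $1/\delta=1.137\ldots$ for a
single qubit.  We refer to that paper for the deduction.

\end{document}
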